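\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\vv}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}

\title{\bf Failure of Self-Improvement for Gradient Estimates of the Heat Semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_t$ be the heat semigroup on a complete Riemannian manifold. The estimate
$|\nabla P_tf|\le C(P_t|\nabla f|^p)^{1/p}$, $t>0$, does not depend on $p$ when
$C=1$, and under volume doubling the case $p=2$ implies the case $p=1$ with another
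constant. We prove that in general no exponent can be improved: for any
$1\le p<r<\infty$ there is a complete four-manifold of bounded curvature on which
the estimate holds with exponent $r$, but fails with exponent $p$ for every $C$.
The log-Sobolev inequality for the heat kernel and its reverse form fail as well.
If $p=1$, the constant for the exponent $r$ can be arbitrarily close to $1$.
Without the curvature bound, all these failures can occur at a fixed time.
\end{abstract}

\section{Introduction}

This paper shows that the gradient estimates of the heat semigroup cease to be
equivalent to each other once a multiplicative constant is allowed. We begin with
the inequalities concerned and the known relations between them.

Let $M$ be a connected, complete and stochastically complete Riemannian manifold,
and let $P_t=\e^{t\Delta}$. We write $C_b^1(M)$ for the class of bounded
$C^1$-functions with bounded gradient, and $p'$ for the exponent conjugate to $p$.
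For $t>0$ and $p\in[1,\infty)$, let $G_p(t),H_p(t),S(t),S^*(t)\in[0,\infty]$ be the
best constants such that, for all $f\in C_b^1(M)$ and at all points $z\in M$,
\begin{enumerate}
\item[(i)] $|\nabla P_tf|\le G_p(t)\,(P_t|\nabla f|^p)^{1/p}$;
\item[(ii)] $P_t|f-P_tf(z)|\,(z)\le H_p(t)\sqrt t\,(P_t|\nabla f|^p)^{1/p}(z)$;
\item[(iii)] $P_t(f^2\log f^2)-(P_tf^2)\log P_tf^2\le S(t)\,t\,P_t|\nabla f|^2$;
\item[(iv)] $t|\nabla P_tf|^2\le S^*(t)\,(P_tf)\{P_t(f\log f)-(P_tf)\log P_tf\}$,
\ if $f\ge0$.
\end{enumerate}
Inequality (ii) is the Cheeger inequality for the heat kernel if $p=1$, and it
follows from the Poincar\'e inequality if $p\ge2$. Inequalities (iii) and (iv) are
the log-Sobolev inequality and its reverse form.

Each of the conditions $G_p\le1$, $S\le4$ and $S^*\le1$ is equivalent to
$\Ric\ge0$, see \cite{B,RS}. Thus the estimate $G_p\le1$, which formally becomes
weaker as $p$ increases, improves itself to $G_1\le1$. This self-improvement goes
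back to Bakry, and Savar\'e \cite{Sa} proved it on metric measure spaces.

If $G_p$ is only assumed to be bounded, the curvature can no longer be recovered by
differentiating at $t=0$, but the semigroup interpolation is still available.
Boundedness of $G_2$ gives the Poincar\'e inequality and its reverse form, while
boundedness of $G_1$ gives that of $H_1$, $S$ and $S^*$, see \cite{BBBC}. The
standard example is subelliptic. On the Heisenberg group, Driver and Melcher
\cite{DM} proved (i) for $p>1$, and Li \cite{Li} reached $p=1$ by means of sharp
heat kernel estimates. The estimate with $p=2$ and a time-dependent constant is
taken in \cite{St} as the definition of a weak Bakry--\'Emery condition.

One is therefore led to ask whether (i) improves itself in the presence of a
constant, and in particular whether the $L^2$-estimate implies the $L^1$-estimate
or the log-Sobolev inequality. Kuwada \cite[Remark 2.3(v)]{K} raised the question
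of what guarantees the independence of the exponent. A positive result was obtained
recently in \cite[Theorem C]{LY}: if the volume is doubling up to the scale $R$ and
$G_2$ is bounded on $(0,R^2]$, then so is $G_1$. Our main result is that without a
doubling assumption the answer is negative, for every pair of exponents.

\begin{thm}\label{T1.1}
Let $1\le p<r<\infty$ and $M=\R^2\times\T^2$.
\begin{enumerate}
\item[$(1)$] There is a smooth, complete and stochastically complete metric on $M$
with bounded sectional curvature such that $\sup_{t>0}G_r(t)<\infty$, but
$$\sup_{t>0}G_p(t)=\sup_{t>0}H_p(t)=\sup_{t>0}S(t)=\sup_{t>0}S^*(t)=\infty.$$
\item[$(2)$] There is a smooth, complete and stochastically complete metric on $M$
such that $\sup_{t>0}G_r(t)<\infty$, but
$$G_p(1)=H_p(1)=S(1)=S^*(1)=\infty.$$
\item[$(3)$] If $p=1$, then for any $\vv>0$ the metrics in $(1)$ and $(2)$ can be
chosen such that $\sup_{t>0}G_r(t)\le1+\vv$.
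\end{enumerate}
\end{thm}

In particular, however small $\vv$ is, the estimate
$$|\nabla P_tf|^2\le(1+\vv)P_t|\nabla f|^2,\qquad t>0,$$
implies neither the $L^1$-gradient estimate, nor the Cheeger inequality, nor either
log-Sobolev inequality, with any constant. Taking $p=2$, we see that the exponent
$2$ is optimal for deriving the Poincar\'e inequality from (i). By the duality
theorem of \cite{K}, the heat flow in (1) is Lipschitz uniformly in time for the
Wasserstein distance $W_{r'}$ but not for $W_{p'}$. A lower Ricci bound makes all
four constants finite at each time, so it cannot be imposed in (2). The proof also
gives the same conclusions for $\Delta+\nabla V$ on the flat plane, where in case
(1) both $\nabla V$ and $\Hess_V$ are bounded.

In Section 2 we bound $G_r$ on a thin warped product over the plane by an
exponential moment of the negative curvature met by the diffusion. In Section 3 we
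construct time-dependent drifts on the line for which this moment is bounded,
although the constants in (i)--(iv) are large. These drifts expand distances many
times along a few paths, but only a few times along a typical path. In Section 4 we
realize their time variable as a space variable and prove Theorem \ref{T1.1}.

\section{Gradient estimate on a warped product}

Let $\T^2=(\R/2\pi\mathbb Z)^2$, and write $z=(x,y)$ for a point of $\R^2$. For
$V\in C^\infty(\R^2)$ we equip $M=\R^2\times\T^2$ with the complete metric
\begin{equation}\label{2.1}
\dd x^2+\dd y^2+\e^{V(x,y)}|\dd\theta|^2 .
\end{equation}
Its Laplacian is $\Delta_{\R^2}+\nabla V+\e^{-V}\Delta_{\T^2}$. This is the usual
way to realize a weight by a small fibre, cf.\ \cite{Lo}. We assume that for some
$\delta>0$,
\begin{enumerate}
\item[(I)] $\partial_yV\ge0$, and $V$ is bounded below on every half-plane
$\{y\ge y_0\}$;
\item[(II)] $|\nabla V|^2+\|\Hess_V\|\le\delta\e^{-V}$ on $\R^2$.
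\end{enumerate}
Let $B=(B^1,B^2)$ be a planar Brownian motion, and consider
$$Z_t=z+\sqrt2B_t+\int_0^t\nabla V(Z_s)\dd s,\qquad
\tau_t=\int_0^t\e^{-V(Z_s)}\dd s.$$
The second coordinate of $Z_t$ is at least $y+\sqrt2B^2_t$. So on a bounded time
interval each path stays in a half-plane where $\nabla V$ and $\Hess_V$ are bounded.
Hence, for every Brownian path, $Z_t$ exists for all $t$ and $z$ and is smooth in
$z$. It follows that $M$ is stochastically complete and
\begin{equation}\label{2.2}
P_tf(z,\theta)=\E\Psi(z,\theta),\qquad
\Psi(z,\theta):=\int_{\T^2}f(Z_t,\theta+\eta)\rho_{\tau_t}(\eta)\dd\eta,
\end{equation}
where $\rho$ is the heat kernel of $\T^2$. Let $\kappa$ be the positive part of the
largest eigenvalue of $\Hess_V$, and put
$$\Theta=\exp\int_0^\infty\kappa(Z_s)\dd s .$$
The method of the next proof is to establish an $L^1$-gradient estimate with such
an exponential weight, and then to split the weight off by H\"older's inequality;
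see \cite{E} and \cite[Theorem 2.1]{W}. What has to be checked here is that the
fibre contributes almost nothing, uniformly in time.

\begin{prp}\label{P2.1}
For any $r\in(1,\infty)$, $q\in(r',\infty)$ and $\vv>0$ there is
$\delta\in(0,1/16]$ such that {\rm(I)} and {\rm(II)} imply
$$\sup_{t>0}G_r(t)\le(1+\vv)\sup_{z\in\R^2}(\E^z\Theta^q)^{1/q}.$$
\end{prp}

\begin{proof}
(a) Variation of the fibre. Let
$$Y=\sup_{t\ge0}\big\{|V(Z_t)-V(z)|-2\sqrt\delta\,\tau_t\big\}\ge0.$$
By It\^o's formula and (II), $V(Z_t)-V(z)$ is the sum of a local martingale
$\mathcal M_t$ with $\langle\mathcal M\rangle_t\le2\delta\tau_t$ and a term of
modulus at most $2\delta\tau_t\le\sqrt\delta\,\tau_t$. Thus
$Y\le\sup_t\{|\mathcal M_t|-\langle\mathcal M\rangle_t/(2\sqrt\delta)\}$, and the
exponential supermartingale inequality gives
\begin{equation}\label{2.3}
\PP(Y>u)\le2\e^{-u/\sqrt\delta},\qquad u>0.
\end{equation}

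(b) A pathwise estimate. Put $k_\tau=1-(\min\rho_\tau)/\rho_\tau$. Using the
Gaussian series of $\rho_\tau$ for $\tau\le1$ and its Fourier series for
$\tau\ge1$, we find an absolute constant $c\ge1$ such that
\begin{equation}\label{2.4}
0\le k_\tau\le\min\{1,c\e^{-\tau}\},\qquad
\tau\e^{\tau/2}|\nabla\log\rho_\tau|\le c,\qquad\tau>0.
\end{equation}
Fix $t>0$, $f\in C_b^1(M)$ and a unit vector $(v,w)$ at $(z,\theta)$, so that
$|v|^2+\e^{V(z)}|w|^2=1$. Write $\tau=\tau_t$, and let $v_s$ and $\dot\tau$ be the
derivatives of $Z_s$ and $\tau$ in $z$ along $v$. Since
$\frac{\dd}{\dd s}v_s=\Hess_V(Z_s)v_s$, we have $|v_s|\le\Theta|v|$. By (II),
\begin{equation}\label{2.5}
\e^{V(Z_t)/2}|\dot\tau|
\le\sqrt\delta\,\Theta\int_0^t\e^{(V(Z_t)-V(Z_s))/2}\,\dd\tau_s
\le\sqrt\delta\,\Theta\,\tau\,\e^{Y+2\sqrt\delta\tau}.
\end{equation}
We differentiate $\Psi$, using that $\partial_\tau\rho_\tau=\Delta\rho_\tau$ and
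that $\theta$-derivatives of $f$ have zero integral over $\T^2$. After an
integration by parts we obtain
$$\dd\Psi(v,w)=\int_{\T^2}\dd f_{(Z_t,\theta+\eta)}
\big(v_t,\ k_\tau(\eta)w-\dot\tau\nabla\log\rho_\tau(\eta)\big)\,
\rho_\tau(\eta)\dd\eta.$$
By (\ref{2.4}) we have $k_\tau\le(c\e^{-\tau})^{\sqrt\delta}$, so that
$k_\tau\e^{(V(Z_t)-V(z))/2}\le c^{\sqrt\delta}\e^{Y/2}$. Hence the vector
$(v_t,k_\tau w)$ has length at most $c^{\sqrt\delta}\Theta\e^Y$ in the metric
(\ref{2.1}). By (\ref{2.4}), (\ref{2.5}) and $2\sqrt\delta\le1/2$, the vector
$(0,\dot\tau\nabla\log\rho_\tau)$ has length at most $c\sqrt\delta\,\Theta\e^Y$.
Therefore
$$|\nabla\Psi|(z,\theta)\le\big(c^{\sqrt\delta}+c\sqrt\delta\big)\Theta\e^Y
\int_{\T^2}|\nabla f|(Z_t,\theta+\eta)\rho_\tau(\eta)\dd\eta.$$

(c) Define $m$ by $1/r+1/q+1/m=1$. The H\"older and Jensen inequalities yield
$$\E|\nabla\Psi|\le\big(c^{\sqrt\delta}+c\sqrt\delta\big)(\E\e^{mY})^{1/m}
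(\E\Theta^q)^{1/q}(P_t|\nabla f|^r)^{1/r}.$$
By (\ref{2.3}), the product of the first two factors is at most $1+\vv$ when
$\delta$ is small, for all $V$ and $z$. By (\ref{2.2}) and Fubini's theorem, the
increment of $P_tf$ along a curve is bounded by the integral of $\E|\nabla\Psi|$
along it. Since $P_t|\nabla f|^r$ is continuous, the assertion follows.
\end{proof}

\section{Time-dependent drifts on the line}

By a \emph{drift} we mean the restriction $\beta$ to $[0,1]\times\R$ of a function
in $C_0^\infty(\R^2)$. Consider the equation
$$\dd X_s=\sqrt2\,\dd B^1_s+\beta(s,X_s)\dd s,$$
let $Qg(x)=\E[g(X_1)\,|\,X_0=x]$, and put
$$A_q(\beta)=\sup_{s_0\in[0,1],\,x\in\R}\bigg(\E\bigg[\exp\bigg(q\int_{s_0}^1
(\partial_x\beta)^+(s,X_s)\dd s\bigg)\,\bigg|\,X_{s_0}=x\bigg]\bigg)^{1/q}.$$
We denote by $G_p[\beta],H_p[\beta],S[\beta],S^*[\beta]$ the best constants in
(i)--(iv) on $\R$, with $t=1$ and $Q$ in place of $P_t$. From now on $\zeta$ is a
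fixed smooth even function which is non-increasing on $[0,\infty)$, equals $1$ on
$[0,1]$ and vanishes on $[2,\infty)$.

Our first drift repels the process from the origin on a shrinking scale, so that
the law of $X_1$ has a narrow bottleneck there.

\begin{lem}\label{L3.1}
Let $1\le p<r<\infty$. There exist $q>r'$ and $A\in(1,\infty)$ such that
$G_p[\beta]$ and $H_p[\beta]$ are unbounded on the set of drifts with
$A_q(\beta)\le A$. If $p=1$, then $A$ can be taken arbitrarily close to $1$.
\end{lem}

\begin{proof}
(a) Construction. Choose $\gamma>0$ with $p<1+2\gamma<r$, and let
$\lambda=\frac12+\gamma$. Then $p<2\lambda$ and $r'\gamma<\lambda$, so we can choose
$\mu<\lambda$ and $q>r'$ such that
$$p<2\mu,\qquad q\gamma<\mu.$$
Put
$$R=\max\Big\{1,\frac2{\lambda-\mu}\Big\},\qquad
\psi(\xi)=\gamma\xi\,\zeta\Big(\frac{\xi}{2\lambda R}\Big),\qquad
K=[-4\lambda R,4\lambda R].$$
Then $\psi$ is odd, $\xi\psi(\xi)\ge0$ and $\psi'\le\gamma1_K$. For $\ell\in(0,1)$
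let
$$\beta(s,x)=\sigma^{-1/2}\psi(x/\sqrt\sigma),\qquad\sigma=1+\ell-s.$$
In the time $u=-\log\sigma$, the process $\xi=X_s/\sqrt\sigma$ has the generator
$$\mathscr A=\frac{\dd^2}{\dd\xi^2}+D(\xi)\frac{\dd}{\dd\xi},\qquad
D(\xi)=\frac\xi2+\psi(\xi),$$
and $\partial_x\beta(s,X_s)\dd s=\psi'(\xi)\dd u$.

Let $\phi$ be smooth, odd and non-decreasing, with $\phi(\xi)=\mu\xi$ on $[0,R]$
and $\phi\le\mu R+1$. The even function $h(\xi)=\exp(-\int_0^\xi\phi)\le1$ satisfies
\begin{equation}\label{3.1}
\mathscr Ah=-\{\phi'+\phi(D-\phi)\}h\le-\mu h.
\end{equation}
Indeed, on $[0,R]$ we have $\phi'=\mu$ and $D\ge\phi\ge0$. On $[R,\infty)$ we have
$D\ge\lambda R$, hence $D-\phi\ge1$, while $\phi\ge\mu$ and $\phi'\ge0$.

(b) The exponential moment. Let $h_0=(\frac\mu{q\gamma}-1)\min_Kh>0$. By
(\ref{3.1}), $(\mathscr A+q\gamma1_K)(h+h_0)\le0$. So
$(h+h_0)(\xi)\exp(q\gamma\int1_K(\xi)\dd u)$ is a supermartingale, and
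\begin{equation}\label{3.2}
A_q(\beta)^q\le1+\frac{\sup h}{(\frac\mu{q\gamma}-1)\min_Kh}.
\end{equation}
This bound does not depend on $\ell$.

(c) The bottleneck. As $s$ runs through $[0,1]$, $u$ increases by more than
$\log(1/\ell)$. Thus (\ref{3.1}) gives
$\PP(|X_1|\le\sqrt\ell)\le\ell^\mu/h(1)$ for every starting point. Let
$g(x)=g_0(x/\sqrt\ell)$, where $g_0$ is smooth, odd, non-decreasing and equal to
$1$ on $[1,\infty)$. Since $p<2\mu$,
\begin{equation}\label{3.3}
\sup_\R(Q|g'|^p)^{1/p}\le\|g_0'\|_\infty h(1)^{-1/p}\ell^{\mu/p-1/2}\to0
\qquad\text{as }\ell\to0.
\end{equation}
By symmetry $Qg(0)=0$, while $Q|g|(0)\to1$. So $H_p[\beta]\to\infty$. Next, fix
$x_*$ such that $x_*+\sqrt2B^1$ stays above $1$ on $[0,1]$ with probability at least
$3/4$. Since $\beta\ge0$ for $x\ge0$, we have $Qg(x_*)\ge1/2$. Hence
$\sup|(Qg)'|\ge1/(2x_*)$, and (\ref{3.3}) gives $G_p[\beta]\to\infty$.

(d) The case $p=1$. Take $\gamma$ small, $\mu=(1+\gamma)/2$ and $q=1/(40\gamma)$.
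These values are admissible in (a), and $R=4/\gamma$. The function
$\tilde h=(5+\xi^2)^{-1/2}$ satisfies $\psi\tilde h'\le0$, so that
$$\frac{\mathscr A\tilde h}{\tilde h}
\le-\frac{10+\xi^2+\xi^4}{2(5+\xi^2)^2}\le-\frac1{20}.$$
Therefore (\ref{3.2}) also holds with $(\tilde h,1/20)$ in place of $(h,\mu)$. This
gives $A_q(\beta)\le(C/\gamma)^{40\gamma}$ for an absolute constant $C$, and the
bound tends to $1$ as $\gamma\to0$.
\end{proof}

For the log-Sobolev inequalities we use a weak tailwind along an atypical curve.
The cheapest way to reach the far tail is to follow this curve, even if it slows
down at the end or is very fast at the beginning.

\begin{lem}\label{L3.2}
For any $q\ge1$ and $A>1$, both $S[\beta]$ and $S^*[\beta]$ are unbounded on the set
of drifts with $A_q(\beta)\le A$.
\end{lem}

\begin{proof}
(a) Construction. Fix $d\in(0,1/8]$ with $\e^{4d}<A$. For a small $\eta>0$, let
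$\psi$ be a smooth function supported in $[0,1/2]$, which increases to
$\psi(\eta)=d$ and then decreases. We treat two cases together:
$$\begin{array}{llll}
\text{for }S:&\iota=-1,&\sigma=1-s,&1<c\le5/4;\\[2pt]
\text{for }S^*:&\iota=1,&\sigma=s,&3/4\le c<1.
\end{array}$$
The numbers $c$ and $\eta$ are fixed in (b). Put $a=2c-1$, and for $\ell\in(0,1/4)$
let
$$\xi=\frac x{\sigma^c}-\iota,\qquad
b(s,x)=\big(1-\zeta(\sigma/\ell)\big)\sigma^{c-1}\psi(\xi).$$
Thus $b$ vanishes where $\xi\le0$ or $\sigma\le\ell$. For $\hbar>0$ we take
$\beta_\hbar(s,x)=\hbar^{-1}b(s,\hbar x)$. Then $X^\hbar=\hbar X$ solves
$$\dd X^\hbar_s=\sqrt2\,\hbar\,\dd B^1_s+b(s,X^\hbar_s)\dd s.$$

Along a solution of $\dot x=b(s,x)$ we have
$$\sigma\dot\xi\le d-c(1+\iota\xi)\le-\tfrac14\qquad
\text{whenever }\xi\in[0,\tfrac12].$$
So $\xi$ crosses $[0,1/2]$ at most once, and
$$\int(\partial_xb)^+\dd s\le\int\psi'(\xi)^+\frac{\dd s}\sigma
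\le4\int\psi'(\xi)^+\dd\xi=4d.$$
By Gronwall's lemma, $X^\hbar$ stays within $C\hbar\sup_{[0,1]}|B^1|$ of such a
solution, where $C$ is independent of $\hbar$ and of the initial time and point.
Since $(\partial_xb)^+$ is Lipschitz, it follows that for fixed $\ell$ we have
$A_q(\beta_\hbar)\le A$ when $\hbar$ is small.

We call $\frac14\int(\dot\varphi-b(s,\varphi))^2\dd s$ the \emph{action} of a path
$\varphi$. Let $I(x,y)$ be the least action on $[0,1]$ of a path with
$\varphi(0)=x$ and $\varphi(1)\ge y$. The minimum is attained, and by adding linear
functions to paths one sees that it is continuous in $y$. By the Freidlin--Wentzell
theorem, which here follows from Schilder's theorem and the contraction principle
\cite[Theorems 5.2.3 and 4.2.1]{DZ},
\begin{equation}\label{3.4}
\lim_{\hbar\to0}\hbar^2\log\PP(X^\hbar_1\ge y\,|\,X^\hbar_0=x)=-I(x,y).
\end{equation}

(b) A cheap path. Let $\omega(u)=\min\{1,4(1-u)\}$. For $\sigma_0\in[4\ell,1]$, the
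path
\begin{equation}\label{3.5}
x=\sigma^c\big(\iota+\eta\,\omega(\sigma/\sigma_0)\big),\qquad
0\le\sigma\le\sigma_0,
\end{equation}
equals $0$ at $\sigma=0$ and $\iota\sigma_0^c$ at $\sigma=\sigma_0$. Its velocity
$\dd x/\dd s$ is $\sigma^{c-1}v(\sigma/\sigma_0)$, where $|v-c|\le6\eta$. Along this
path $0\le b\le d\sigma^{c-1}$, with equality on the right for
$\sigma/\sigma_0\in[1/2,3/4]$. So for small $\eta$ its action is at most
$\vartheta\sigma_0^a/4$, where
$$\vartheta=\int_0^1u^{2c-2}\big(c+6\eta-d\,1_{[1/2,3/4]}(u)\big)^2\dd u.$$
As $(c,\eta)\to(1,0)$ we have $\vartheta\to1-(2d-d^2)/4$. We fix $c$ and $\eta$,
independently of $\ell$, such that $\vartheta<1$. For comparison, a path along
which $b=0$ needs an action of at least $\sigma_0^a/4$ to advance by $\sigma_0^c$ in
time $\sigma_0$.

(c) Proof for $S$. We claim that
\begin{equation}\label{3.6}
I(-1,0)\ge\tfrac18,\qquad I(-1,\ell^c)\le I(-1,0)+8\ell^a.
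\end{equation}
The first bound holds because $b\le1/8$. For the second, take a minimizer for
$I(-1,0)$. It has $\xi=0$ at $\sigma=1$. Let $\sigma_0$ be the least
$\sigma\in[\ell,1]$ at which it has $\xi\ge0$, so that $b=0$ along it for
$\sigma<\sigma_0$. If $\sigma_0\ge4\ell$, then $\xi=0$ at $\sigma_0$, and replacing
the final part by (\ref{3.5}) would lower the action. Hence $\sigma_0<4\ell$. Now
replace the final part by the motion with constant velocity $2\sigma_0^{c-1}$. The
new path ends at a point $\ge\sigma_0^c\ge\ell^c$, and the new part has action at
most $\sigma_0^a\le8\ell^a$. This proves (\ref{3.6}).

Let $\nu$ be the law of $X_1^\hbar$ given $X^\hbar_0=-1$, and let
$n=\lceil9\ell^a/\hbar^2\rceil$. By (\ref{3.4}) and (\ref{3.6}),
$\nu[0,\infty)\le\e^n\nu[\ell^c,\infty)$ for small $\hbar$. If $[0,\ell^c]$ is divided
into $n$ equal intervals, one of them, say $[y_1,y_2]$, must therefore satisfy
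$$\nu[y_1,\infty)\le\e\,m,\qquad m:=\nu[y_2,\infty)>0.$$
Let $g\in C^1_b(\R)$ increase from $0$ to $1$ on this interval, be constant on
either side of it, and satisfy $g'\le2n\ell^{-c}$. Since $g^2\log g^2\ge-1/\e$ and
$m\le\nu(g^2)\le\nu[0,\infty)$, the log-Sobolev inequality gives
$$m\log\frac1{\nu[0,\infty)}-m\le S[\beta_\hbar]\,\hbar^2\nu(g'^2)
\le4\e\,m\,S[\beta_\hbar]\,\hbar^2n^2\ell^{-2c}.$$
Multiplying by $\hbar^2/m$ and using (\ref{3.4}) and (\ref{3.6}), we get
$$\liminf_{\hbar\to0}S[\beta_\hbar]\ge\frac{\ell^{2c-2a}}{2592\,\e}
=\frac{\ell^{2-2c}}{2592\,\e}.$$
Since $c>1$, this tends to $\infty$ as $\ell\to0$.

(d) Proof for $S^*$. We claim that, with $c_0=\min\{(1-\vartheta)/4,1/16\}$,
\begin{equation}\label{3.7}
I(0,1)+c_0\ell^a\le I(-\ell^c,1)\le2.
\end{equation}
The upper bound is given by the path of constant velocity $2$. For the lower bound,
take a minimizer $\varphi$ for $I(-\ell^c,1)$, and let $\sigma_0$ be the least
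$s\in[\ell,1]$ with $\varphi(s)\ge s^c$. Then $b=0$ along $\varphi$ before
$\sigma_0$, so this initial part has action at least
$(\varphi(\sigma_0)+\ell^c)^2/(4\sigma_0)$. We replace it by a path starting from
$0$. If $\sigma_0\ge4\ell$, then $\varphi(\sigma_0)=\sigma_0^c$, and (\ref{3.5})
saves at least $(1-\vartheta)\ell^a/4$. If $\sigma_0<4\ell$, we use the straight
line to $\varphi(\sigma_0)$. Its velocity is at least
$\sigma_0^{c-1}\ge d\ell^{c-1}\ge b$, so its action is at most
$\varphi(\sigma_0)^2/(4\sigma_0)$, and it saves at least
$\ell^{2c}/(4\sigma_0)\ge\ell^a/16$. This proves (\ref{3.7}).

Let $g\in C^1_b(\R)$ be non-constant with values in $[0,1]$, and let
$U(x)=\E[g(X_1^\hbar)\,|\,X^\hbar_0=x]$. Since $g\log g\le0$, the reverse
log-Sobolev inequality gives
$\hbar^2U'^2\le S^*[\beta_\hbar]\,U^2\log(1/U)$. That is, $\hbar\sqrt{\log(1/U)}$ is
Lipschitz with constant $\frac12S^*[\beta_\hbar]^{1/2}$. By approximation, this
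remains true for $g=1_{[1,\infty)}$. So (\ref{3.4}) and (\ref{3.7}) yield
$$\liminf_{\hbar\to0}S^*[\beta_\hbar]^{1/2}
\ge\frac2{\ell^c}\Big(\sqrt{I(-\ell^c,1)}-\sqrt{I(0,1)}\Big)
\ge\frac{c_0}{\sqrt2}\,\ell^{c-1}.$$
Since $c<1$, this tends to $\infty$ as $\ell\to0$.
\end{proof}

\section{Proof of Theorem \ref{T1.1}}

Let $q$ and $A$ be as in Lemma \ref{L3.1}. By Lemmas \ref{L3.1} and \ref{L3.2}, we
can choose drifts $\beta_k$ and symbols $\mathcal C_k\in\{G_p,H_p,S,S^*\}$, each of
the four occurring infinitely often, such that
\begin{equation}\label{4.1}
A_q(\beta_k)\le A,\qquad\mathcal C_k[\beta_k]>k,\qquad k\ge1.
\end{equation}
Fix $q_0\in(r',q)$ and $\vv>0$, and let $\delta$ be given by Proposition \ref{P2.1}
for $r,q_0,\vv$. Put $A_1=(1+\vv)A$, and choose $\varpi\in(0,1)$ so small that
\begin{equation}\label{4.2}
\varrho:=A_1^{q_0}\varpi^{1-q_0/q}\le1-(1+\vv)^{-q_0}.
\end{equation}

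We shall place each $\beta_k$ in a horizontal strip where $V$ grows linearly in
$y$. On a large scale the coordinate $y$ then moves almost deterministically and
plays the role of time, as in elliptic regularization (cf.\ \cite{I}). The
construction takes five steps.

(a) One strip. Fix $k$, and extend $\beta_k$ to a function
$\beta\in C_0^\infty((-1,2)\times\R)$. Cutting it off close to $[0,1]$, we may assume
\begin{equation}\label{4.3}
\int_{\R\setminus[0,1]}\|\partial_\xi\beta(s,\cdot)\|_\infty\dd s<\log(1+\vv).
\end{equation}
For $N\ge1$ let
$$W^N(s,\xi)=\zeta(\xi/N)\int_{-\infty}^\xi\beta(s,u)\dd u.$$
This function is supported in $\Gamma^N=[-1,2]\times[-2N,2N]$, and its $C^2$-norm is
bounded in $N$. Moreover $\partial_\xi W^N-\beta$ and
$\partial_\xi^2W^N-\partial_\xi\beta$ are $O(1/N)$ uniformly. Let $\kappa^N$ be the
positive part of the largest eigenvalue of
$$\begin{pmatrix}\partial_\xi^2W^N&N^{-1/2}\partial_\xi\partial_sW^N\\
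N^{-1/2}\partial_\xi\partial_sW^N&N^{-1}\partial_s^2W^N\end{pmatrix},$$
so that $\kappa^N\le(\partial_\xi\beta)^++O(N^{-1/2})$. Consider the diffusion
\begin{equation}\label{4.4}
\begin{split}
\dd\xi_t&=\sqrt2\,\dd B^1_t+\partial_\xi W^N(s_t,\xi_t)\dd t,\\
\dd s_t&=\sqrt{2/N}\,\dd B^2_t+\big(1+N^{-1}\partial_sW^N(s_t,\xi_t)\big)\dd t,
\end{split}
\end{equation}
and let $\varsigma$ be its exit time from $\{-2<s<3\}$. We compare it with
$\bar s_t=s_0+t$ and the solution of
$\dd\bar\xi_t=\sqrt2\,\dd B_t^1+\beta(\bar s_t,\bar\xi_t)\dd t$, $\bar\xi_0=\xi_0$.
By Gronwall's lemma,
\begin{equation}\label{4.5}
\sup_{t\le6}\big(|s_t-\bar s_t|+|\xi_t-\bar\xi_t|\big)
\le CN^{-1/2}\Big(1+\sup_{t\le6}|B^2_t|\Big),
\end{equation}
where $C$ is independent of $N$ and of the starting point. We claim that the
following properties hold for all large $N$.
\begin{enumerate}
\item[(P1)] $W^N$ and its partial derivatives of order at most two are bounded by
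$\sqrt N/2$, and $\e^{-N/4}\le\varpi/4$.
\item[(P2)] $\PP(s_\varsigma=-2)\le\varpi/4$ for every starting point in $\Gamma^N$.
\item[(P3)] $\E\exp\big(q\int_0^\varsigma\kappa^N(s_t,\xi_t)\dd t\big)\le A_1^q$ for
every starting point in $\Gamma^N$.
\end{enumerate}
Property (P1) is clear, and (P2) follows from (\ref{4.5}). By (\ref{4.5}) we also
have $\PP(\varsigma>6)\le\pi_N$ for all starting points, where $\pi_N\to0$. Hence
$\PP(\varsigma>6j)\le\pi_N^j$, and the expectation in (P3) is at most
$$\E\exp\bigg(q\int_0^6\kappa^N(s_t,\xi_t)\dd t\bigg)
+\sum_{j\ge1}\e^{6q(j+1)\|\kappa^N\|_\infty}\pi_N^j.$$
The sum tends to $0$. By (\ref{4.5}), (\ref{4.3}) and (\ref{4.1}), the upper limit of
the first term, uniformly in the starting point, is less than $A_1^q$. This proves
(P3).

Next, write the inequalities (i) and (iv) on the line in integrated form, that is,
as bounds on $|Qg(x_2)-Qg(x_1)|$ by integrals over $[x_1,x_2]$. By (\ref{4.1}),
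some $g_k\in C_b^1(\R)$ strictly violates the inequality of type $\mathcal C_k$
with constant $k$, on some interval or at some point. Start (\ref{4.4}) at
$(s_0,\xi_0)=(0,x)$. By (\ref{4.5}), $\xi_1$ converges in law to $Q(x,\cdot)$, and
$\PP(\varsigma\le1)\to0$ uniformly in $x$. By bounded convergence, the following
also holds for all large $N$.
\begin{enumerate}
\item[(P4)] The violation persists when $Q(x,\cdot)$ is replaced by the law of
$\xi_1$ for any process which starts at $(0,x)$ and solves (\ref{4.4}) up to time
$\varsigma$.
\end{enumerate}
We fix an increasing sequence $N_k$ such that (P1)--(P4) hold for $\beta_k$ and
$N=N_k$, and we write $W_k$ for the corresponding function $W^N$.

(b) The background potential. We choose a smooth function $\chi$ on $\R$ with
$$\chi(v)\ge v,\qquad0\le\chi'\le\tfrac32,$$
which is constant on each of a sequence of disjoint closed intervals $J_k$ of length
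$5N_k$. The choice depends on the assertion to be proved.

For (1), let $\chi=1$ on $(-\infty,0]$, and let the $J_k$ tend to $+\infty$. The
condition $\chi(v)\ge v$ is ensured by placing before each $J_k$ a sufficiently long
interval on which $\chi'=3/2$.

For (2), let $\chi(v)=v$ on $[0,\infty)$ and $\chi'\le1$, which ensures
$\chi(v)\ge v$. Let the $J_k$ tend to $-\infty$, with gaps long enough that we can
take $\chi=\log(\delta/(4N_k))$ on $J_k$.

In both cases, define $V_0=V_0(y)$ by
$$V_0'=\tfrac12\sqrt\delta\,\e^{-\chi(V_0)/2},\qquad V_0(0)=0.$$
On $V_0^{-1}(J_k)$ the slope $V_0'$ is a constant $\alpha_k$, and we put
$T_k=N_k/\alpha_k^2$. In case (2) we have $\alpha_k=\sqrt{N_k}$ and $T_k=1$. The
function $V_0$ is an increasing diffeomorphism of $\R$. Indeed, its slope is bounded
in case (1); in case (2) it is bounded for $y\ge0$, and the intervals
$V_0^{-1}(J_k)$ have infinite total length. Since $V_0''=-\frac12\chi'(V_0)V_0'^2$,
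we have
\begin{equation}\label{4.6}
-\tfrac34V_0'^2\le V_0''\le0,\qquad
\Big(\frac{\dd^2}{\dd y^2}+V_0'\frac{\dd}{\dd y}\Big)\e^{-V_0/4}\le0.
\end{equation}

We call the diffusion generated by $\Delta+\nabla V_0$ on $\R^2$ the \emph{free}
process. Its coordinates are independent, and the first is a Brownian motion. By
(\ref{4.6}), $\e^{-V_0/4}$ is a positive supermartingale along it. Consequently its
second coordinate tends to $+\infty$, and for $u>0$,
\begin{equation}\label{4.7}
\PP(V_0\text{ ever falls by }u\text{ below its initial value})\le\e^{-u/4}.
\end{equation}

(c) The potential $V$. On the strip $\Sigma_k=\R\times V_0^{-1}(J_k)$ we use the
coordinates
$$\xi=\frac{x-x_k}{\sqrt{T_k}},\qquad s=\frac{y-y_k}{\alpha_kT_k}.$$
Here $y_k$ is determined by $\Sigma_k=\{-2\le s\le3\}$, and $x_k$ is chosen in (d).
Note that $V_0-N_ks$ is constant on $\Sigma_k$. Define
$$V=V_0+W_k(s,\xi)\ \text{ on }\Sigma_k,\qquad
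V=V_0\ \text{ outside }\textstyle\bigcup_k\Sigma_k.$$
Then $V$ is smooth, and it differs from $V_0$ only in the rectangles
$\Gamma_k\subset\Sigma_k$ corresponding to $\Gamma^{N_k}$. By (\ref{4.6}), $\kappa=0$
outside these rectangles. On $\Sigma_k$ we have $T_k\kappa=\kappa^{N_k}(s,\xi)$, and
in the coordinates $(s,\xi)$ the process $Z_{T_kt}$ solves (\ref{4.4}) until it
leaves the strip.

On $\Sigma_k$ we have
$$\partial_xV=\alpha_kN_k^{-1/2}\partial_\xi W_k,\qquad
\partial_yV=\alpha_k(1+N_k^{-1}\partial_sW_k).$$
So (P1) gives $\partial_yV>0$, $|\nabla V|^2\le3\alpha_k^2$ and
$\|\Hess_V\|\le\alpha_k^2$ there. In particular $V$ takes its values in $J_k$ on
$\Sigma_k$. This proves (I) and shows that $V\le\chi(V_0)$ on $\R^2$. Together with
(\ref{4.6}), it yields
\begin{equation}\label{4.8}
|\nabla V|^2+\|\Hess_V\|\le4V_0'^2=\delta\e^{-\chi(V_0)}\le\delta\e^{-V},
\end{equation}
which is (II).

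(d) The exponential moment of $\kappa$. Let $Z$ start in $\Gamma_k$, and let
$\varsigma_k$ be its exit time from the interior of $\Sigma_k$. From then on $Z$ is a
free process until it next meets a rectangle.

For $j\ne k$, let $\pi_{kj}$ be the supremum, over starting points in $\Gamma_k$, of
the probability that a free process started at $Z_{\varsigma_k}$ meets $\Gamma_j$.
This number depends on the sequence $(x_i)$ only through $x_j-x_k$, and it tends to
$0$ as $|x_j-x_k|\to\infty$. Indeed, the laws of $Z_{\varsigma_k}-(x_k,0)$ are tight,
because $\varsigma_k$ has uniformly geometric tails and the drift is bounded on
$\Sigma_k$. Moreover, a free process started on $\partial\Sigma_k$ leaves $\Sigma_j$
forever after a finite time, so its horizontal displacement up to that time is
tight. We can therefore choose $x_1,x_2,\dots$ successively such that
$$\pi_{kj}\le2^{-j-1}\varpi,\qquad j\ne k.$$
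To return from $\{s=3\}$ to $\Gamma_k$, the free process must lower $V_0$ by $N_k$.
Thus (P1), (P2) and (\ref{4.7}) imply
\begin{equation}\label{4.9}
\PP^z\Big(Z\text{ meets }\textstyle\bigcup_j\Gamma_j\text{ after }\varsigma_k\Big)
\le\dfrac\varpi4+\dfrac\varpi4+\dfrac\varpi2=\varpi,\qquad z\in\Gamma_k,\ k\ge1.
\end{equation}

Say that a \emph{visit} begins when $Z$ meets a rectangle and ends when it leaves
the corresponding strip. By (\ref{4.9}) there are a.s.\ finitely many visits. So
$\Theta$ is the product of the factors $\Theta_i=\exp\int\kappa(Z_t)\dd t$, where the
integral is taken over the $i$-th visit. By (P3), (\ref{4.9}) and H\"older's
inequality, for $z$ in any rectangle,
$$\E^z\Theta_1^{q_0}\le A_1^{q_0},\qquad
\E^z\big[\Theta_1^{q_0};\text{ there is a second visit}\big]\le\varrho.$$
By the strong Markov property, the paths with exactly $n$ visits contribute at most
$\varrho^{n-1}A_1^{q_0}$ to $\E^z\Theta^{q_0}$. Summing over $n$ and using
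(\ref{4.2}), we obtain
\begin{equation}\label{4.10}
(\E^z\Theta^{q_0})^{1/q_0}\le A_1(1-\varrho)^{-1/q_0}\le(1+\vv)^2A.
\end{equation}
Since $\kappa(Z_t)=0$ before the first visit, (\ref{4.10}) holds for all $z\in\R^2$.

(e) Conclusion. Equip $M$ with the metric (\ref{2.1}). By (c), (\ref{4.10}) and
Proposition \ref{P2.1}, it is complete and stochastically complete, and
\begin{equation}\label{4.11}
\sup_{t>0}G_r(t)\le(1+\vv)^3A.
\end{equation}
On the other hand, the function $f_k(x,y,\theta)=g_k((x-x_k)/\sqrt{T_k})$ belongs to
$C_b^1(M)$ and satisfies $\sqrt{T_k}|\nabla f_k|=|g_k'(\xi)|$. Apply the inequality
of type $\mathcal C_k$ to $f_k$ at time $T_k$, on the line $\{y=y_k,\ \theta=0\}$,
integrating along this line in the cases (i) and (iv). In the coordinate $\xi$ all
powers of $T_k$ cancel, and (P4) shows that
$$\mathcal C_k(T_k)>k,\qquad k\ge1.$$
Each of the four symbols occurs infinitely often, so all four functions are
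unbounded.

In case (2) we have $T_k=1$ for all $k$, and assertion (2) follows. In case (1) we
have $\chi\ge1$, so $\nabla V$ and $\Hess_V$ are bounded by (\ref{4.8}). Since the
base and the fibre are flat, the curvature tensor of (\ref{2.1}) is given by
$-F^{-1}\Hess_F$ and $-F^{-2}|\nabla F|^2$, where $F=\e^{V/2}$. It is therefore
bounded, which proves (1). Finally, if $p=1$, then $A$ is arbitrarily close to $1$ by
Lemma \ref{L3.1}. As $\vv$ is arbitrary, (\ref{4.11}) gives (3). \qed

\end{document}
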